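# Adiabatic excitation of nonlinear modes in PT-symmetric potentials with inhomogeneous nonlinearity: transport law, reachability, and stability in the broken phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an adiabatic theorem for the trapped nonlinear Schrödinger equation with a PT-symmetric potential and inhomogeneous nonlinearity. A path of modes with simple real linearization spectrum is followed if and only if it obeys one scalar transport law. The linear PT symmetry may be broken along the path. The transport law has nonzero curvature whenever gain and loss are present. Consequently there is no adiabatic invariant, and any such path can be corrected, within an arbitrarily small neighborhood, so that it delivers its final mode. We verify the spectral hypothesis analytically for a family of explicit modes found by Yan, Wen, and Konotop. A ramp of duration $T$ excites these modes with error $O(T^{-2})$, and they survive longer than any power of $T$, although the zero background has any prescribed number of growing modes.

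## I. Introduction

A stable nonlinear mode is useful only if it can be prepared. In systems with parity-time (PT) symmetry [1,2] this is a real difficulty. Nonlinear modes can be stable where the linear spectrum is complex [3–5], and there the zero background amplifies noise exponentially.

Yan, Wen, and Konotop [6] proposed to start from a stable linear mode and move it slowly along a stable nonlinear branch into the broken phase. They constructed explicit branches in a parabolic trap, and checked their stability and the excitation numerically. The method has since been applied to many other models, again numerically (see, e.g., [7,8]).

Rigorous nonlinear adiabatic theorems are available for weak nonlinearity [9], small ground states [10], nonlinearities depending on finitely many amplitudes [11], and, most recently, trapped repulsive ground states of arbitrary size [12]. All of them concern evolutions that conserve the power $\int|\psi|^2dx$. This conservation law selects the member of the family of modes that is followed, and it is lost in the presence of gain. Indeed, the mode amplitude drifts in the single-well simulations of [6]. For linear non-Hermitian systems the analogous drift is described by a complex Berry phase [13,14].

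We obtain three results which, to our knowledge, are new.

1. Stability of a branch does not suffice for it to be followed. Theorem 1 gives the additional condition, which is necessary and sufficient, together with error and lifetime bounds.
2. This condition can always be met by a correction of the protocol (Theorem 2).
3. For an explicit family from [6], stability and excitation in the broken phase hold without any spectral assumption (Theorems 3–5).

Section II develops the general theory. Section III applies it to the single-well protocol of [6], and Sec. IV to a parabolic trap with a narrow well. Section V discusses the scope of the results.

## II. General theory and approach

### A. Regular modes

We study
$$
i\partial_t\psi=(L_0+U+G|\psi|^2)\psi,\qquad L_0=-\tfrac12\partial_x^2+\tfrac12x^2. \tag{1}
$$
Here $U\in C_b^2\cap L^1$ satisfies $U(-x)=\overline{U(x)}$, and $G\in C_b^2$ is real and even. The symbol $\|\cdot\|$ denotes the $L^2$ norm, and $X$ is the domain of $L_0$ with its graph norm. Since $X$ is an algebra, Eq. (1) has local solutions in $C(X)\cap C^1(L^2)$, which continue while their $X$ norm stays bounded.

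The involution $f(x)\mapsto\overline{f(-x)}$ splits $X$ and $L^2$ into real eigenspaces $X_\pm$ and $L^2_\pm$, with $iX_+=X_-$. Put
$$
\mathcal F(\Psi,m)=-i(L_0+U+G|\Psi|^2-m)\Psi .
$$
A *mode* is a quadruple $(U,G,\phi,\mu)$ with $0\ne\phi\in X_+$, $\mu\in\mathbb R$, and $\mathcal F(\phi,\mu)=0$. We usually denote it by $\phi$.

The linearized equation is $\partial_th=\mathcal Ah$, where
$$
\mathcal Ah=-i\left[Hh+2G\phi\,\mathrm{Re}(\bar\phi h)\right],\qquad H=L_0+U+G|\phi|^2-\mu. \tag{2}
$$
The operator $\mathcal A$ maps $X_\pm$ to $L^2_\mp$, and $\mathcal A(i\phi)=0$. Identifying $h$ with $(h,\bar h)$, we have $\mathcal A=-i\mathcal L$ with
$$
\mathcal L=\begin{pmatrix}H+G|\phi|^2&G\phi^2\\-G\bar\phi^2&-\bar H-G|\phi|^2\end{pmatrix}=\mathcal L_0+B,\qquad \mathcal L_0=\mathrm{diag}(L_0-\mu,\ \mu-L_0).
$$
The spectrum of $\mathcal L$ is discrete. Counted with multiplicity, it is symmetric about both axes.

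**Definition.** A mode is *regular* if the spectrum of $\mathcal L$ is real, its nonzero eigenvalues are algebraically simple, and zero has algebraic multiplicity two.

For example, the oscillator ground state $\phi_0=e^{-x^2/2}$, with $U=G=0$, is regular. Regularity places no condition on the operator $L_0+U$, which governs the zero background.

The first lemma is a version, with parameter dependence, of known results on perturbed oscillators [15,16].

**Lemma 1.** (a) Outside a disc whose radius depends only on a bound for $\|B\|_{L^1}+|\mu|$, the spectrum of $\mathcal L$ consists of one simple eigenvalue at distance less than $1/4$ from each eigenvalue of $\mathcal L_0$.

(b) For a regular mode, let $P_0$ be the Riesz projection of zero, and let $P_n$, $n\ne0$, be those of the other eigenvalues $\lambda_n$. Then
$$
C^{-1}\|f\|^2\le\sum_n\|P_nf\|^2\le C\|f\|^2,\qquad \sum_n\|P_n'f\|^2\le C\|f\|^2, \tag{3}
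$$
where the prime is the derivative along a smooth path of regular modes. The constants are locally uniform.

*Proof.* Let $R$ and $R_0$ be the resolvents of $\mathcal L$ and $\mathcal L_0$. Factor $B=B_1B_2$ with $|B_1|,|B_2|\le|B|^{1/2}$. The normalized Hermite functions satisfy $\|\varphi_j\|_\infty\le C(1+j)^{-1/12}$, so
$$
\|B_2R_0(z)B_1\|\le C\|B\|_{L^1}\sum_{j,\pm}\frac{(1+j)^{-1/6}}{|z\mp(j+\frac12-\mu)|}.
$$
The sum tends to zero as $|z|\to\infty$ with $\mathrm{dist}(z,\sigma(\mathcal L_0))\ge1/4$. Indeed, each term does, and the tail is uniformly small by Hölder's inequality with exponents $7$ and $7/6$. For large $z$ of this kind,
$$
R=R_0-R_0\tilde BR_0,\qquad \tilde B=B_1(1+B_2R_0B_1)^{-1}B_2,\qquad \|\tilde B\|\le2\|B\|_\infty. \tag{4}
$$
The same holds with $\tau B$, $0\le\tau\le1$, in place of $B$. Continuity of the ranks of the Riesz projections gives (a).

Let $\Gamma_n$ be the circles of radius $1/4$ about the large eigenvalues of $\mathcal L_0$. On them, $\|R\|\le C$ and $\|Rf\|\le C\|R_0f\|$. We have $R'=-R\mathcal L'R$ with $\mathcal L'$ bounded. Hence the contour formula for $P_n$ gives
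$$
\|P_nf\|^2+\|P_n'f\|^2\le C\oint_{\Gamma_n}\|R_0f\|^2|dz|.
$$
Expanding $f$ in eigenfunctions of $\mathcal L_0$, we see that the right sides sum to at most $C\|f\|^2$. The finitely many remaining projections are smooth in the parameters. This proves the upper bounds, and the same argument applies to $P_n^*$.

For $f$ in the domain of $\mathcal L_0$, Eq. (4) gives $\langle(R-R_0)f,f\rangle=O(|z|^{-2})$ on the circles $|z|=N+1-\mu$. Integrating and letting $N\to\infty$ yields $\|f\|^2=\sum_n\langle P_nf,P_n^*f\rangle$. The Cauchy–Schwarz inequality and density give the lower bound. ∎

**Lemma 2.** Let $\phi$ be regular.

(a) There are $\xi\in X_+$, $\beta\in\mathbb R$, and bounded real-linear functionals $\chi,\zeta$ on $L^2$ such that
$$
P_0h=\chi(h)\,\xi+\zeta(h)\,i\phi,\qquad \mathcal A\xi=\beta\,i\phi,\qquad \chi\circ\mathcal A=0 .
$$
Moreover, $\chi$ vanishes on $L^2_-$ and $\zeta$ vanishes on $L^2_+$.

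(b) The modes near $\phi$ are regular. They form a smooth manifold with coordinates $(U,G,a)$, where $a=\chi(\,\cdot-\phi)$. A pair $(\Psi,m)\in X_+\times\mathbb R$ near $(\phi,\mu)$ lies within $C\|\mathcal F(\Psi,m)\|$ of a mode with the same $U$ and $G$.

*Proof.* The projection $P_0$ commutes with the involution, so its range is $N_+\oplus N_-$. The map $\mathcal A:X_+\to L^2_-$ has index zero, being a compact perturbation of $-iL_0$. It is bijective between the parts of these spaces lying in $\ker P_0$. Hence $\dim N_+=\dim N_-=1$. Since $i\phi\in N_-$, part (a) follows.

By (a), the map
$$
X_+\times\mathbb R\ni(h,m)\longmapsto\big(\mathcal Ah+m\,i\phi,\ \chi(h)\big)\in L^2_-\times\mathbb R \tag{5}
$$
is an isomorphism. The implicit function theorem gives the manifold and the estimate in (b).

It remains to check that regularity persists. Large eigenvalues are controlled by Lemma 1(a), and the others move continuously. A simple eigenvalue stays real by the symmetry of the spectrum. The two eigenvalues near zero include zero and are symmetric about it, so both vanish. ∎

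We can write $\chi(h)=\mathrm{Re}\int wh\,dx$ with $w\in L^2_+$. By Eq. (2), the identity $\chi\circ\mathcal A=0$ is equivalent to
$$
Hw+2iG\bar\phi\,\mathrm{Im}(w\phi)=0. \tag{6}
$$
In particular $w\in X_+$. Any solution of Eq. (6) in $X_+$ defines a functional that vanishes on $\ker P_0$ and on $i\phi$. So $w$ is unique up to a real factor.

### B. Adiabatic evolution

A *protocol* is a smooth path of regular modes $\phi(s)$, $0\le s\le1$, which is constant near both ends. We extend it as a constant for $s>1$. We call it *parallel* if it obeys the transport law
$$
\chi_s(\phi')=\int w(x,s)\,\partial_s\phi(x,s)\,dx=0\quad\text{for all }s. \tag{7}
$$
If $U$ and $\phi$ are real, then $w=\phi$, and Eq. (7) is conservation of power. If $G=0$, again $w=\phi$, and $\int\phi^2dx$ is conserved.

Let $\psi$ solve Eq. (1) with the coefficients taken at $s=t/T$. Write $d(\psi,\phi)=\min_\vartheta\|\psi-e^{i\vartheta}\phi\|_X$.

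**Theorem 1.** (a) Fix a parallel protocol and an integer $n\ge2$. There are $c,C>0$ such that, for large $T$ and $\nu:=d(\psi(0),\phi(0))\le c/T$, the solution exists on the intervals below and satisfies
$$
d\big(\psi(t),\phi(t/T)\big)\le C/T,\qquad 0\le t\le T, \tag{8}
$$
$$
d\big(\psi(t),\phi(1)\big)\le C(\nu+T^{-2}),\qquad T\le t\le T+\frac{c}{\nu+T^{-n}}. \tag{9}
$$

(b) If the protocol is not parallel and $\psi(0)=\phi(0)$, then for some $s_1\in(0,1)$
$$
\liminf_{T\to\infty}d\big(\psi(s_1T),\phi(s_1)\big)>0 .
$$

*Proof.* We combine a two-scale expansion, as in [9], with the standard modulation of the phase. Put $\eta=1/T$ and fix an odd integer $K>n$.

*Step 1: approximate solution.* We seek
$$
\Phi=\phi+\sum_{k=1}^K\eta^k\Phi_k(s),\qquad m=\mu+\sum_{k=1}^K\eta^km_k(s)
$$
such that
$$
\|\eta\Phi'-\mathcal F(\Phi,m)\|_X\le\rho:=C\eta^{K+1}.
$$
We require $\Phi_k\in X_+$ for even $k$, and $\Phi_k\in X_-$, $m_k=0$ for odd $k$. With $\Phi_0=\phi$, the equation at order $k$ is
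$$
\mathcal A\Phi_k+m_k\,i\phi=\Phi_{k-1}'-r_k. \tag{10}
$$
Here $r_1=0$, and $r_k$ is a polynomial of weight $k$ in the $\Phi_j,\bar\Phi_j,m_j$ with $1\le j<k$, each of weight $j$. The right side of Eq. (10) lies in $X_+$ for odd $k$ and in $X_-$ for even $k$.

For odd $k$, Eq. (10) has a unique solution in $X_-\cap\ker P_0$ provided $\chi$ annihilates the right side. For $k=1$ this is precisely Eq. (7).

For even $k$, the isomorphism (5) gives a unique solution for each value of $a_k=\chi(\Phi_k)$. Since $2k>k+1$, the term $r_{k+1}$ is affine in $(\Phi_k,m_k)$. The next solvability condition, $\chi(\Phi_k'-r_{k+1})=0$, is therefore a linear differential equation for $a_k$ with leading term $a_k'$. We solve it on $[0,1]$ with $a_k(0)=0$. This completes the induction. The remaining terms contain no $L_0$, so they are $O(\eta^{K+1})$ in $X$.

Near either end of the protocol, the odd terms vanish and the even ones are constant. This also follows by induction: each monomial of odd weight contains an odd factor, so for even $k$ we get $r_{k+1}=0$ and $a_k'=0$. Near $s=0$ all corrections vanish. Thus
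$$
\Phi(0)=\phi(0),\qquad \Phi(1)=\phi(1)+O(\eta^2)\in X_+,\qquad \|\mathcal F(\Phi(1),m(1))\|\le\rho. \tag{11}
$$

*Step 2: remainder.* Write $\psi=e^{-i\int_0^tm\,dt-i\vartheta}(\Phi+h)$, with $\vartheta(0)$ chosen so that $\|h(0)\|_X=\nu$. While $h$ is small,
$$
\partial_th=\mathcal Ah+\dot\vartheta\,i(\Phi+h)+f,\qquad \|f\|_X\le C\big(\eta\|h\|_X+\|h\|_X^2+\rho\big). \tag{12}
$$
Since $\zeta(i\Phi+ih)$ is close to one, we may choose $\vartheta(t)$ so that $\zeta_s(h)$ is constant. Applying $\zeta$ to Eq. (12) then gives $|\dot\vartheta|\le C(\|h\|_X+\rho)$. Hence
$$
\partial_th=\mathcal Ah+\dot\vartheta\,i\phi+\tilde f,
$$
where $\tilde f$ obeys the same bound as $f$.

Define
$$
E=\zeta(h)^2+\chi(h)^2+\sum_{j\ne0}(1+\lambda_j^2)\|P_jh\|^2 .
$$
Applying Eq. (3) to $h$ and to $\mathcal Lh$ shows that $E$ is comparable to $\|h\|_X^2$. Both $\chi$ and the $P_j$, $j\ne0$, annihilate $i\phi$. Therefore
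$$
\begin{aligned}
\partial_t\,\chi(h)&=\eta\chi'(h)+\chi(\tilde f),\\
(\partial_t+i\lambda_j)P_jh&=\eta P_j'h+P_j\tilde f,\\
(\partial_t+i\lambda_j)\lambda_jP_jh&=\eta\big(P_j'\mathcal Lh+P_j\mathcal L'h\big)+P_j\mathcal L\tilde f .
\end{aligned}
$$
The $\lambda_j$ are real, so they do not contribute to the growth of the norms. Integrating each squared norm in time and summing with Eq. (3), we get
$$
E(t)\le E(0)+C\int_0^t\big(\eta E+E^{3/2}+\rho E^{1/2}\big)\,dt'.
$$
As long as $E^{1/2}\le\eta$ and $t\le1/\eta$, Gronwall's inequality gives
$$
\|h(t)\|_X\le C(\nu+\rho/\eta). \tag{13}
$$
If $\nu+\rho/\eta$ is a sufficiently small multiple of $\eta$, this bound keeps $E^{1/2}<\eta$ up to $t=1/\eta$. This proves Eq. (8).

*Step 3: after the ramp.* By Eq. (11) and Lemma 2(b), the final equation has a regular mode $\phi_*$ within $C\rho$ of $\Phi(1)$. Hence $\|\phi_*-\phi(1)\|_X\le CT^{-2}$ and $d(\psi(T),\phi_*)\le C(\nu+T^{-n})$. Repeat Step 2 with $\Phi=\phi_*$ and $\rho=0$, replacing $\eta$ by a large multiple of $\nu+T^{-n}$. The constants are uniform in $\phi_*$, and Eq. (9) follows.

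*Step 4: necessity.* Let $s_0>0$ be the infimum of the $s$ at which Eq. (7) fails. By Lemma 2(b), for $s$ near $s_0$ the nearby modes with coefficients $U(s),G(s)$ form a family $\phi(a,s)$. We can arrange that $\phi(0,s)=\phi(s)$, and we have $\chi(\partial_a\phi)\ne0$. Solve
$$
\chi(\partial_a\phi)\,a'=-\chi(\partial_s\phi),\qquad a=0\ \text{ for } s\le s_0 .
$$
This gives a path that obeys Eq. (7), with $a(s_1)\ne0$ for some $s_1$ slightly larger than $s_0$. The proof of Eq. (8) does not use constancy near the final point. So $\psi(s_1T)$ converges, up to a phase, to $\phi(a(s_1),s_1)$. Distinct nearby elements of $X_+$ do not differ by a phase, which proves (b). ∎

Step 2 also shows that a perturbation of size $\nu$ of a regular mode stays $O(\nu)$, up to a phase, for times of order $1/\nu$.

### C. Reachable modes

A given path of regular modes need not be parallel. Its endpoint can nevertheless be reached.

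**Theorem 2.** Any two points of a connected open set $\mathcal O$ of regular modes are joined by a parallel protocol inside $\mathcal O$.

*Proof.* We use the commutator argument of Chow and Rashevskii [17]. The main point is to show that the relevant commutator does not vanish.

Parallel protocols can be reversed and concatenated, so they define an equivalence relation on $\mathcal O$. It suffices to prove that each class is open.

In the coordinates $(U,G,a)$, Eq. (7) is a scalar differential equation for $a$. Every short segment in $(U,G)$ thus has a parallel lift, and lifting acts as a local diffeomorphism on $a$. So we need only show that the class of $\phi$ contains an interval of values of $a$ around $\phi$, at fixed $U$ and $G$. After lifting one short segment, we may assume $\mathrm{Im}\,U\not\equiv0$.

First, $\mathrm{Im}(w\phi)\not\equiv0$. Otherwise Eq. (6) gives $Hw=0$. The Wronskian of $w$ and $\phi$ is constant and integrable, so $w$ is a multiple of $\phi$, and the factor is real by symmetry. Then $\phi^2$ is real. Hence $\phi''/\phi$ is real away from the isolated zeros of $\phi$, and $U$ is real, a contradiction.

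Choose a real even $b\in C_c^2$ with $b\,\mathrm{Im}(w\phi)\not\equiv0$. The curve $(U-\tau b|\phi|^2,\ G+\tau b,\ \phi,\ \mu)$ consists of modes. Its tangent $Y_1$ is parallel, because $\phi$ is constant on it. The operator $H$ is also constant on it, so the $\tau$ derivative $\dot w$ satisfies
$$
H\dot w+2iG\bar\phi\,\mathrm{Im}(\dot w\phi)=-2ib\bar\phi\,\mathrm{Im}(w\phi)\not\equiv0 .
$$
Thus $\dot w$ is not a real multiple of $w$. Consequently there is $h\in X_+$ with $\int wh\,dx=0$ and $\int\dot wh\,dx\ne0$.

Next, the functions $i\phi\,\delta U$, with PT-symmetric $\delta U\in C_c^2$, are dense in $L^2_-$, since the zeros of $\phi$ are isolated. Choose $\delta U$ so that $i\phi\,\delta U$ is close to $\mathcal Ah$. The parallel tangent vector $Y_2$ over the variation $(\delta U,0)$ is determined by
$$
\mathcal A\,\delta\phi+\delta\mu\,i\phi=i\phi\,\delta U,\qquad \chi(\delta\phi)=0 .
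$$
By the isomorphism (5), $\delta\phi$ is close to $h$. For the one-form $\varpi=\int w\,d\phi\,dx$ we therefore obtain
$$
d\varpi(Y_1,Y_2)=\int\dot w\,\delta\phi\,dx\ne0 .
$$

Now lift the closed parallelogram in $(U,G)$ with small sides $\tau_1,\tau_2$ in these two directions. The coordinate $a$ changes by $\tau_1\tau_2(k+o(1))$, where $k$ is a nonzero multiple of $d\varpi(Y_1,Y_2)$. This change is continuous in $(\tau_1,\tau_2)$ and takes both signs, so it covers an interval around zero. ∎

Two consequences follow. A function that is constant along all parallel protocols in $\mathcal O$ is constant on $\mathcal O$, so there is no adiabatic invariant. This contrasts with reciprocal linear systems, where adiabatic amplification depends only on the endpoints [14].

Also, every mode connected to $\phi_0$ through regular modes can be excited in the sense of Theorem 1(a). One may start from $A\phi_0$ with any $A>0$.

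## III. A single-well potential

The ground-state single-well branch of [6] is
$$
U=-i\epsilon(\alpha+3)xe^{-(\alpha+1)x^2/2},\qquad G=-2\epsilon^2e^{-\alpha x^2},\qquad \phi=e^{-x^2/2+i\epsilon\theta_\alpha},
$$
where $\theta_\alpha=2\int_0^xe^{-(\alpha+1)y^2/2}dy$. Its power equals $\sqrt\pi$ for all $\epsilon$. By Lemma 2(b), it is regular for small $\epsilon$.

Let $\hat\phi(\epsilon)$ be the parallel path with these coefficients that starts at $\phi_0$. By Theorem 1, this is the path that a slow ramp follows. To first order,
$$
\hat\phi=\phi_0(1+i\epsilon\theta_\alpha)+O(\epsilon^2).
$$
Since $G=O(\epsilon^2)$, Eq. (6) gives $w=\hat\phi+O(\epsilon^2)$ after normalization. Equation (7) then implies $\int\hat\phi^2dx=\sqrt\pi+O(\epsilon^3)$. Hence
$$
\int|\hat\phi|^2dx=\int\hat\phi^2dx+2\int(\mathrm{Im}\,\hat\phi)^2dx=\sqrt\pi+2\epsilon^2\int\theta_\alpha^2e^{-x^2}dx+O(\epsilon^3). \tag{14}
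$$
For $\alpha=1$ the power grows by the factor $1+\frac{2\pi}3\epsilon^2+O(\epsilon^3)$.

So the explicit branch is not followed, however slow the ramp. The sign of the drift agrees with the growth observed at larger $\epsilon$ in Fig. 5 of [6].

## IV. A parabolic potential with a narrow well

We now take the second family of [6] (Case 2, $n=0$), with repulsive nonlinearity. Put
$$
\theta=\int_0^xe^{-y^2/2}dy,\qquad V=-\frac{\epsilon^2}2e^{-x^2},\qquad W=-\frac32\epsilon xe^{-x^2/2},\qquad q=\kappa\sqrt{\frac{\alpha+1}\pi}\,e^{-(\alpha+1)x^2},
$$
so that $\int q\,dx=\kappa\ge0$. Substitution shows that for every $A>0$,
$$
U=V+iW-q,\qquad G=A^{-2}e^{x^2}q,\qquad \phi=A\phi_\epsilon,\qquad \phi_\epsilon=e^{-x^2/2+i\epsilon\theta},\qquad \mu=\tfrac12 \tag{15}
$$
is a mode. Up to a constant phase, the solution in [6] corresponds to $A=\epsilon$ and $\kappa=2\sigma\epsilon^4\sqrt{\pi/(\alpha+1)}$.

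The linearization does not depend on $A$. It involves
$$
H=H_0+V+iW,\qquad H_0=L_0-\tfrac12 .
$$
Throughout this section $0\le\epsilon\le1/4$, so that
$$
-\frac1{32}\le V\le0,\qquad W^2\le\frac9{64e}<\frac7{128}. \tag{16}
$$
In particular $|V+iW|<1/2$. Hence $H$ has one simple eigenvalue within distance $1/2$ of each nonnegative integer, and no others. They are real by PT symmetry.

Let $g(x,y;z)$ be the kernel of $(H-z)^{-1}$, and put $g(z)=g(0,0;z)$. The resolvent maps $H^{-1}(\mathbb R)$ to $H^1(\mathbb R)$. So, at fixed $z$ in the resolvent set, the kernel is bounded and jointly continuous in $x,y,\epsilon$.

### A. PT-symmetry phases of the linear problem

The zero background is governed by $L_0+U=H-q+\frac12$. At $\kappa=0$ its PT symmetry is unbroken.

**Theorem 3.** Fix $0<\epsilon\le1/4$ and $M\in\mathbb N$. For every sufficiently large $\kappa$, and then for every sufficiently large $\alpha$, the operator $L_0+U$ has at least $M$ eigenvalues with positive imaginary part.

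*Proof.* Consider $H$ on $x<0$ with a Dirichlet condition at zero. Since $|V+iW|<1/2$, it has an eigenvalue $z_j$ near each positive odd integer. If $y_j$ is the normalized eigenfunction, then
$$
\mathrm{Im}\,z_j=\int_{-\infty}^0W|y_j|^2dx>0 .
$$
Extended by zero, $y_j$ is proportional to $(H-z_j)^{-1}\delta$. Hence $g(z_j)=0$.

The function $g$ is holomorphic in the upper half-plane. Its zeros there are isolated, since each is a Dirichlet eigenvalue on one of the half-lines. By Rouché's theorem, for large $\kappa$ the equation $g(z)=1/\kappa$ has a root near each of $z_1,\dots,z_M$. These roots are eigenvalues of $H-\kappa\delta$, with eigenfunctions $(H-z)^{-1}\delta$.

Finally, $q\to\kappa\delta$ in the norm of forms on $H^1(\mathbb R)$ as $\alpha\to\infty$. The resolvents thus converge in norm, and the eigenvalues persist [18]. ∎

### B. Nonlinear modes

We prove stability by finding real points that no eigenvalue of $\mathcal L$ can cross. Let
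$$
\Omega=\{2k+\tfrac34,\ 2k+\tfrac32:\ k=0,1,2,\dots\}.
$$
Exactly one positive integer lies between any two consecutive points of $\Omega$.

**Lemma 3.** If $\omega\in\Omega$, then $\pm\omega\notin\sigma(H)$, the numbers $g(\pm\omega)$ are real, and $g(\omega)+g(-\omega)>0$.

*Proof.* Let $z=\pm\omega$. Denote by $H_e$ and $H_o$ the restrictions of $H_0$ to even and odd functions. Their spectra are the even and the odd nonnegative integers. By Eq. (16), the distance from $z$ to $\sigma(H_o+V)$ is at least $7/32$.

Eliminating the odd component from $H-z$ leaves $H_e-z+Z$, where
$$
Z=V+W(H_o+V-z)^{-1}W .
$$
This operator is self-adjoint, and Eq. (16) gives $-\frac9{32}\le Z\le\frac14$.

The distance from $z$ to $\sigma(H_e)$ is at least $1/2$. Hence $H_e-z+(1-\tau)Z+\tau/4$ is invertible for $0\le\tau\le1$. Its inverse decreases with $\tau$, because $\frac14-Z\ge0$. It follows that $z\notin\sigma(H)$, that $g(z)$ is real, and that
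$$
g(z)\ge g_0(z-\tfrac14),\qquad g_0(z)=\sum_{k\ge0}\frac{\varphi_{2k}(0)^2}{2k-z}=\frac{\Gamma(-z/2)}{2\,\Gamma(\frac12-\frac z2)}. \tag{17}
$$
The closed form follows from $\varphi_{2k}(0)^2=\pi^{-1/2}4^{-k}\binom{2k}k$ and the beta integral.

Put $p(z)=g_0(-z-1)$. The series shows that $p$ is positive and strictly decreasing for $z>-1$. The reflection formula gives
$$
g_0(z)=-\cot(\pi z/2)\,p(z).
$$
For $\omega=2k+\frac34$, Eq. (17) now yields
$$
g(\omega)+g(-\omega)\ge-p(2k+\tfrac12)+p(2k)>0 .
$$
For $\omega=2k+\frac32$ both lower bounds in Eq. (17) are positive. ∎

**Theorem 4.** For every $\kappa_*>0$ there is $\alpha_*$ such that the modes (15) are regular whenever $\alpha\ge\alpha_*$, $0\le\epsilon\le1/4$, and $0\le\kappa\le\kappa_*$.

*Proof.* We first show that no $\omega\in\Omega$ is an eigenvalue of $\mathcal L$. The norm $\|B\|_{L^1}$ is bounded independently of $\alpha$. So Lemma 1(a) excludes all but a fixed finite subset of $\Omega$.

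Suppose $\mathcal L(f_1,f_2)=\omega(f_1,f_2)$ for $\omega$ in this subset, and put $u=e^{-i\epsilon\theta}f_1+e^{i\epsilon\theta}f_2$. Then
$$
(H-\omega)f_1=-qe^{i\epsilon\theta}u,\qquad (\bar H+\omega)f_2=-qe^{-i\epsilon\theta}u. \tag{18}
$$
Hence $(1+q^{1/2}\mathcal Kq^{1/2})\,q^{1/2}u=0$, where $\mathcal K$ has the kernel
$$
\mathcal K(x,y)=e^{-i\epsilon[\theta(x)-\theta(y)]}g(x,y;\omega)+e^{i\epsilon[\theta(x)-\theta(y)]}\,\overline{g(x,y;-\omega)} .
$$
By boundedness and continuity,
$$
\iint q(x)\,q(y)\,|\mathcal K(x,y)-\mathcal K(0,0)|^2\,dx\,dy\to0\qquad(\alpha\to\infty),
$$
uniformly in $\epsilon$ and in $\kappa\le\kappa_*$. By Lemma 3, $\mathcal K(0,0)=g(\omega)+g(-\omega)>0$. For large $\alpha$, therefore, $q^{1/2}\mathcal Kq^{1/2}$ lies within distance $1/2$ of a nonnegative rank-one operator. This forces $q^{1/2}u=0$, and Eq. (18) gives $f_1=f_2=0$. The points of $-\Omega$ are excluded by symmetry.

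Fix such an $\alpha$. The points of $\pm\Omega$ divide the real axis into intervals. Consider the set of $(\epsilon,\kappa)$ for which the mode is regular, the central interval contains only the double zero, and every other interval contains exactly one eigenvalue.

This set contains $(0,0)$. It is open in the parameter rectangle by Lemmas 1(a) and 2(b). It is also closed. Eigenvalues depend continuously on the parameters, with multiplicity, and cannot reach the ends of their intervals. The central pair remains at zero by symmetry. The set is therefore the whole rectangle. ∎

The proofs show why the two spectra differ. For a narrow well, the background is controlled by $g(z)$ alone. The mode is controlled by $g(\omega)+g(-\omega)$, and the second term keeps its eigenvalues apart however large $\kappa$ is.

### C. Excitation of the modes

For this family the correction promised by Theorem 2 is a single scalar factor in the nonlinearity. Define
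$$
Q(\epsilon)=\int\phi_\epsilon^2\,dx=\int e^{-x^2}\cos(2\epsilon\theta)\,dx .
$$
It is positive, since $|\theta|\le\sqrt{\pi/2}$.

**Theorem 5.** Given $\kappa_*$, let $\alpha$ be sufficiently large. Let $(\epsilon(s),\kappa(s))$ be any smooth path in $[0,\frac14]\times[0,\kappa_*]$ that is constant near its ends. The modes (15) form a parallel protocol if and only if
$$
\frac{A'}A=\gamma(\epsilon,\kappa)\,\epsilon',\qquad \gamma=\frac{\int\theta\,\mathrm{Im}(w\phi_\epsilon)\,dx}{\int w\phi_\epsilon\,dx}. \tag{19}
$$
The denominator does not vanish, and
$$
\gamma=-\frac1{2Q}\frac{dQ}{d\epsilon}+O(\epsilon\kappa\alpha^{-1/2}). \tag{20}
$$

*Proof.* The modes are regular by Theorem 4. Inserting $(A\phi_\epsilon)'=(A'+iA\epsilon'\theta)\phi_\epsilon$ into Eq. (7) gives Eq. (19), provided the denominator is nonzero.

Write $w=c\phi_\epsilon+u$, with $c$ real and $\int\phi_\epsilon u\,dx=0$. Equation (6) gives
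$$
|Hu|=2q\,\big|\mathrm{Im}(we^{i\epsilon\theta})\big| .
$$
Since $u(0)$ is real,
$$
\big|\mathrm{Im}(we^{i\epsilon\theta})\big|\le2|c|\epsilon|x|+C|x|^{1/2}\|u\|_{H^1}.
$$
The function $u$ lies in the spectral subspace of $H$ complementary to its simple eigenvalue zero. On that subspace, the inverse of $H$ is bounded from $L^1$ to $H^1(\mathbb R)$, uniformly in $\epsilon$. Therefore
$$
\|u\|_{H^1}\le C\kappa\big(|c|\epsilon\alpha^{-1/2}+\alpha^{-1/4}\|u\|_{H^1}\big).
$$
For large $\alpha$ the last term can be absorbed. Since $w\ne0$, it follows that $c\ne0$, and we normalize $c=1$. Then $\int w\phi_\epsilon\,dx=Q$ and $\|u\|_{H^1}\le C\epsilon\kappa\alpha^{-1/2}$, which gives Eq. (20). ∎

Combining Theorems 1 and 3–5 gives a statement with no spectral hypothesis.

**Corollary.** Fix $0<\epsilon_1\le1/4$ and $M\in\mathbb N$. Take $\kappa_1$ sufficiently large, and then $\alpha$ sufficiently large. Drive $(\epsilon,\kappa)$ from $(0,0)$ to $(\epsilon_1,\kappa_1)$ along any smooth path in $[0,\frac14]\times[0,\kappa_1]$ that is constant near its ends. Use the coefficients (15), with $A(s)$ solving Eq. (19) and $A(1)=\epsilon_1$.

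Then the oscillator ground state $A(0)\phi_0$ evolves into the explicit mode $\epsilon_1\phi_{\epsilon_1}$ of [6], up to a phase, with error $O(T^{-2})$. For every $n$, this accuracy persists for a further time of order $T^n$. Initial noise of size $\nu\le c/T$ is tolerated as in Eq. (9). The final zero background has at least $M$ exponentially growing modes, with rates independent of $T$.

## V. Discussion and Conclusions

We have put the excitation method of [6] on a rigorous footing and found the condition it was missing. A regular branch is followed exactly when the transport law (7) holds, and a parallel protocol between its endpoints exists in every neighborhood of the branch. The linear phase transition plays no role, because the estimates use only the linearization about the nonzero mode. For the family (15) we also proved the stability in the broken phase, a phenomenon that [6] established numerically for other parameter values.

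The results have three limitations. First, Theorems 1 and 2 allow gain, loss, and nonlinearity of any size and sign, but assume regularity. We verified it in the broken phase only for $\epsilon\le1/4$ and a narrow repulsive nonlinearity, with a threshold $\alpha_*$ that we did not compute. For the attractive parameter sets simulated in [6], regularity remains a hypothesis. Second, our ramps start and end smoothly, whereas the sine ramps of [6] start with nonzero slope. Third, the lifetimes we obtain are long but finite, and we make no claim of nonlinear stability for all time.
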